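\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Diagonalizability of Hecke Operators]{Diagonalizability of Hecke Operators on Drinfeld Cusp Forms of Level $T$}
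\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide, for all $q$, all weights $k$ and all primes other than $T$, whether the Hecke operator is diagonalizable on the Drinfeld cusp forms for $\Gamma_1(T)$. For odd $q$ it always is. For even $q$ it is exactly when $k\le q+2$, or $k$ is even and $k\le 2q+2$. A conjecture of Li and Meemark on the eigenvalues follows. For $\Gamma(T)$ we show that a basis of eigenforms exists only in weight $2$, and for odd $q$ we determine the Hecke algebra and its action in every weight.
\end{abstract}

\maketitle

\section{Introduction}

A space of classical cusp forms has a basis of common eigenforms for the Hecke operators prime to the level. This comes from the positivity of the Petersson inner product, and much of the arithmetic theory starts from it.

The Drinfeld cusp forms of Goss \cite{Gos80} take values in characteristic $p$, where no positivity is available, so one has to ask which of their spaces have such a basis. Teitelbaum \cite{Tei91} identified these forms with harmonic cocycles on a tree, and B\"ockle \cite{Boc02} described the Hecke action in these terms. The question thus concerns a family of matrices over $\F_q[T]$ whose size grows with the weight $k$.

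Li and Meemark \cite{LM08} computed these matrices for $\Gamma_1(T)$ and $\Gamma(T)$ at the primes of degree one. For $k\le q$ they diagonalized them on the forms for $\Gamma_1(T)$, showed that $\Gamma(T)$ gives no further eigenvalues, and conjectured the eigenvalues at all other primes. They found that diagonalizability fails for $\Gamma_1(T)$ when $q=2$, $k=5$, and for $\Gamma(T)$ when $k=3,4,5$ and $k\le q$. Later, B\"ockle \cite{Boc15} attached Hecke characters to eigenforms, and B\"ockle, Gr\"af and Perkins \cite{BGP21} filtered the cusp forms by the composition factors of the coefficient module, as we shall do. For the operator at the prime $T$ itself, Bandini and Valentino \cite{BV18, BV19} proved diagonalizability in small weights for odd $q$ and found failures for even $q$, and Hattori \cite{Hat26} showed that its finite slopes are half-integral. De Vries \cite{Vri24} showed that for even $q$ there are repeated eigenvalues at level one in almost all weights.

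Our aim is to remove the restrictions on the weight and on the prime from the results of \cite{LM08}. We prove that a Hecke operator $T_P$ is diagonalizable on $S_k(\Gamma_1(T))$ if and only if $q$ is odd, or $k\le q+2$, or $k$ is even and $k\le 2q+2$ (Theorem \ref{main1}). For odd $q$ we list all systems of eigenvalues with their multiplicities (Theorem \ref{eigen}). The conjecture of Li and Meemark follows for every $q$ (Corollary \ref{LMconj}). On $S_k(\Gamma(T))$, with $q$ odd, the Hecke algebra is a product of algebras $C[\varepsilon_1,\dots,\varepsilon_r]/(\varepsilon_1^2,\dots,\varepsilon_r^2)$, and we determine how it acts (Theorem \ref{main2}). For no $q$ and no $k\ge3$ does this space have a basis of eigenforms (Corollary \ref{never}). The full Jordan structure for even $q$ is not determined here.

The proof is a Bethe ansatz. We attach an eigenform to each suitable solution $(Q,h)$ of an equation $\cC(Fh/Q^2)=h$, where $\cC$ is the Cartier operator, and then construct enough solutions by Hensel's lemma. Several ideas are borrowed. The absence of residues at the roots of $Q$ is the Bethe equation of the Gaudin model, studied modulo $p$ by Varchenko \cite{Var17} and Wakabayashi \cite{Wak19}. Solving such equations by separating the scales of the marked points goes back to Reshetikhin and Varchenko \cite{RV95}. The role of $h$ was suggested by a polynomial of Fabricius and McCoy \cite{FM02}, and the operator of Section 4 is modeled on the Frobenius splittings of Mehta and Ramanathan \cite{MR85}.

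Sections 2 and 3 collect what we need about cocycles and representations. Sections 4 and 5 construct the eigenforms, and Section 6 solves the equation. The main results are proved in Section 7 for $\Gamma_1(T)$ and in Section 8 for $\Gamma(T)$. Section 9 gives examples.

\section{Harmonic Cocycles and Hecke Operators}

Let $\F$ be the field with $q=p^f$ elements and $A=\F[T]$. A directed edge of the tree $\mathcal T$ is a pair $(M,M')$ of lattices in $\F((1/T))^2$ with $M\supsetneq M'\supsetneq T^{-1}M$, taken up to scaling. Its opposite is $(M',T^{-1}M)$.

The Hecke operators on cusp forms have matrices over $A$, so any algebraically closed field containing $A$ can serve for the coefficients. We use the completion $C$ of an algebraic closure of $\F((T))$. Thus $|T|<1$, and we put $\val T=1$.

A \emph{point} is a ring homomorphism $w:A\to C$, written $a\mapsto a(w)$. We write $w=(i,t)$, with $i\in\mathbb Z/f$, if $w$ is the $p^i$-th power map on $\F$ and sends $T$ to $t$. We call $i$ the \emph{component} of $w$, and put $w^p=(i+1,t^p)$ and $\tau=(0,T)$. The points are those of
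\[
\cA=A\otimes_{\F_p}C=\prod_{i\in\mathbb Z/f}C[x].
\]
An element $W=(W_i)$ of $\cA$ is \emph{monic} if all $W_i$ are, and $\deg W=\sum\deg W_i$. The monic element whose only root is $w$ is denoted $x-w$. For monic $W$ put
\[
\lambda_W(a)=\prod_w a(w)^{\ord_wW}\quad(a\in\cA),\qquad W^{(p)}=\prod_w(x-w^p)^{\ord_wW}.
\]

A matrix $\delta$ over $A$ acts on functions of the column $\sigma=(a,c)\in\cA^2$ by $(\phi\delta)(\sigma)=\phi(\delta\sigma)$. Let $V_W$ be the space of polynomials in the pairs $(a(w),c(w))$ which are homogeneous of degree $\ord_wW$ in the pair at $w$, for each $w$. Put $\Sym^n=V_{(x-\tau)^n}$.

Let $V$ be a subquotient of a tensor product of such spaces. A \emph{harmonic cocycle} is a map $\bc$ from directed edges to $\Hom(V,C)$ which changes sign when an edge is reversed and has sum zero on the edges at each vertex. A matrix $\delta$ with $\det\delta\neq0$ acts by
\[
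(\delta\bc)(e)(\phi)=\bc(\delta^{-1}e)(\phi\delta).
\]
Let $H(\Gamma,V)$ be the space of cocycles fixed by $\Gamma$. The groups $\Gamma(T)$ and $\Gamma_1(T)$ consist of the elements of $\GL_2(A)$ which are trivial, respectively upper unipotent, modulo $T$. Put $\Pi(V)=H(\Gamma(T),V)$.

For irreducible $P$ with $P(0)=1$, the \emph{Hecke operator} on $\Pi(V)$ is $T_P=\sum\delta$. Here $\det\delta=P$, $\delta\equiv1\bmod T$, and $\delta A^2$ runs once through the sublattices of $A^2$ with quotient $A/P$. These operators commute with each other and with $G=\GL_2(\F)$, so they preserve $H(\Gamma_1(T),V)$. They generate the \emph{Hecke algebra}. On $H(\SL_2(A),V)$ the same formula, without the congruence, defines commuting operators $T_P$ for all $P$ which are irreducible or units.

\begin{thm}[Teitelbaum \cite{Tei91}, B\"ockle \cite{Boc02}]
Let $k\ge2$ and $\Gamma=\Gamma_1(T)$ or $\Gamma(T)$. Up to the choice of coefficient field, the residue map is an isomorphism of Hecke modules from the space $S_k(\Gamma)$ of cusp forms of weight $k$ onto $H(\Gamma,\Sym^{k-2})$.
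\end{thm}

We identify these spaces. Our $T_P$ is normalized as in \cite{LM08}.

The quotient $\Gamma(T)\backslash\mathcal T$ consists of $q+1$ rays leaving the standard vertex. The values of a cocycle on the $q+1$ edges at this vertex may be prescribed freely, subject to having sum zero. Harmonicity then expresses the value at any edge as a sum of translates of these values by matrices which do not depend on $V$ (see \cite{Tei91}, \cite[\S1]{BGP21}). Far out on a ray the value is zero, being the sum of a polynomial of bounded degree over a large $\F_p$-space. In particular
\begin{equation}\label{St}
\Pi(V)\cong\St\otimes\Hom(V,C)
\end{equation}
as $G$-modules, where $\St$ is the Steinberg representation, of dimension $q$.

We make $\Pi(V)$ a right $G$-module by $\bc g=g^{-1}\bc$. If matrices act on $B$ through their reduction modulo $T$, then
\begin{equation}\label{Hom}
H(\SL_2(A),V\otimes B)=\Hom_{\SL_2(\F)}(B,\Pi(V)),
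\end{equation}
compatibly with the $T_P$ for $P(0)=1$. The subspace on which the $T_\beta$, $\beta\in\F^\times$, act by a character $\chi$ is $\Hom_G(B,\Pi(V)\otimes\chi\circ\det)$.

\section{Representations and Characters}

For $m=\sum m_lp^l$, written in base $p$, put
\[
F_m=\prod_l(x-\tau^{p^l})^{m_l},\qquad L(m)=V_{F_m}.
\]
Note that $\lambda_{F_m}(P)=P^m$. For $0\le\mu<q$ with digits $\mu_i$, put $x^\mu=(x^{\mu_i})_i$ and $\bar L(\mu)=V_{x^\mu}$. Let $r(\mu)$ be the number of nonzero digits of $\mu$. The following facts are standard; see \cite[Ch.~10]{Bon11}, \cite[\S2]{BGP21} and \cite[\S\S2--3]{BP12}.

\begin{prop}\label{rep}
\begin{itemize}
\item[(a)] The composition factors of $\Sym^n$ are the modules $L(m)\otimes\det^{(n-m)/2}$, each once, for $m$ in a set $\cF(n)$ with largest element $n$. If $p=2$, then $\cF(2n+1)=1+2\cF(n)$, and $\cF(2n)=2\cF(n)\cup2\cF(n-1)$ for $n\ge1$.
\item[(b)] The $\bar L(\mu)$ are the simple $\SL_2(\F)$-modules. The $G$-module $\St=\bar L(q-1)$ is injective, and so is its tensor product with any module.
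\item[(c)] A $G$-module induced from a character of a Borel subgroup has distinct composition factors. For the trivial character it is $1\oplus\St$. If it maps onto $\bar L(\mu)$ with $0<\mu<q-1$, its socle is $\bar L(q-1-\mu)\otimes\det^\mu$.
\item[(d)] Let $R(\mu)$ be the injective hull of $\bar L(q-1-\mu)$ if $\mu<q-1$, and of $1\oplus\St$ if $\mu=q-1$. Then $R(\mu)$ is a tensor product of $G$-modules $R_i$, $i\in\mathbb Z/f$. If $\mu_i=0$, then $\dim R_i=p$. Otherwise $\dim R_i=2p$, and mapping the cosocle of $R_i$ onto its socle gives an endomorphism $\varepsilon_i$ of square zero and rank $p-\mu_i$.
\end{itemize}
\end{prop}

In (d), the $R_i$ come from the algebraic group $\GL_2$, and their socle and cosocle refer to that group. We have $\dim R(\mu)=2^{r(\mu)}q$. By \eqref{St} and (b), $\Pi(V)$ is injective, and both $\Pi(V)$ and $H(\Gamma_1(T),V)$ are exact in $V$.

Our eigenvalues will have the form $\lambda_Q(P)$. We shall need to recover $Q$ from them.

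\begin{lem}\label{indep}
Consider monic $Q$ whose roots $(i,t)$ satisfy $|t|<1$ and have multiplicity less than $p$.
\begin{itemize}
\item[(a)] Among those with no root at $t=0$, the values $\lambda_Q(P)$ for $P(0)=1$ determine $Q$.
\item[(b)] Suppose $p$ is odd and the roots of $Q$ with $t\ne0$ are at most double. Then suitable functions $Q\mapsto\lambda_Q(P)$, $P(0)=1$, are local coordinates at $Q$ on the space of monic elements with the same degrees.
\end{itemize}
\end{lem}

\begin{proof}
We test on the elements $a=1+\beta T^n$, $\beta\in\F$, which are products of such $P$. Varying $\beta$ separates the components, since the maps $\beta\mapsto\beta^{p^i}$ are linearly independent.

(a) Suppose $\prod a(w)^{n_w}=1$ for all $a$, where $0<|n_w|<p$. Let $\rho$ be the largest $|t|$ that occurs. In each component $\sum n_wt^n=O(\rho^{2n})$ as $n\to\infty$. Inverting a Vandermonde matrix gives $n_wt^n=O(\rho^{2n})$ for each $w$, a contradiction.

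(b) The derivative of $\log\lambda_Q(a)$ in a direction $\dot Q$ is minus the sum of the residues of $(\dot Q/Q)\,da/a$ at the roots of $Q$. Suppose it vanishes for all $a$. Let $s_{i,n}$ be the sum of the finite residues of $x^{n-1}\dot Q_i\,dx/Q_i$. For $p\nmid n$ we get
\[
\sum_i\sum_{l\ge1}(-\beta^{p^i})^l\,s_{i,nl}=0.
\]
Suppose $\dot Q/Q$ has a nonzero pole, and let $\rho$ be the largest absolute value of one. Then $s_{i,n}=O(\rho^{2n})$ for $p\nmid n$. But $s_{i,n}=\sum_t(u_t+nv_t)t^n$ for large $n$, with $(u_t,v_t)\ne0$ at each nonzero pole. The argument of (a), applied to $n\equiv1$ and $n\equiv2\bmod p$, gives a contradiction. So the only poles are at $0$, and $s_{i,n}=0$ for $n\ge p$. By descending induction on $n$ all $s_{i,n}$ vanish, whence $\dot Q=0$.
\end{proof}

\section{The Cartier Operator}

Define $\cC:\cA\to\cA$ to be the $C$-linear map which sends $x^{pn+p-1}$ in component $i$ to $x^n$ in component $i+1$, and kills the other monomials. The rule $\cC(Q^pW)=Q^{(p)}\cC W$ extends it to rational functions. For $W\in\cA$, the value of $\cC W$ at $w^p$ is the coefficient of $(x-w)^{p-1}$ in the Taylor expansion of $W$ at $w$.

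We also need the version in several variables. Let $Z$ be an $\F_p$-space with coordinates $z_1,\dots,z_n$. On polynomials on $Z\otimes C$, let $\tr_Z$ be the $C$-linear map which sends $\prod z_j^{pn_j+p-1}$ to $(-1)^n\prod z_j^{n_j}$ and kills the other monomials. Up to sign this is the Cartier operator on forms of top degree, so it does not depend on the coordinates. It satisfies
\begin{gather}
\tr_Z\bigl(\Phi(z_1^p,\dots,z_n^p)\Psi\bigr)=\Phi\tr_Z\Psi,\label{proj}\\
\tr_Z\Psi=\sum_{z\in Z}\Psi(z)\quad\text{if }\deg\Psi\le(p-1)n.\label{sum}
\end{gather}
Suppose $Z$ has dimension $n'$ over a larger finite field. By these two formulas, the same rule holds in the conjugates of the $n'$ coordinates, with sign $(-1)^{n'}$ and with each conjugate shifted to the next.

For monic $W$, let $\cP_W$ be the space of functions $\Phi$ on $\cA^2$ which are polynomial on each finite-dimensional subspace and satisfy
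\[
\Phi(\kappa\sigma)=\lambda_W(\kappa)\Phi(\sigma)\qquad(\kappa\in\cA).
\]
Such a $\Phi$ is homogeneous of degree $\deg W_i$ in component $i$. It vanishes whenever $\sigma(w)=0$ for a root $w$ of $W$, so it lies in the product of the ideals $(a(w),c(w))$ over the distinct roots. Hence the inclusion $V_W\subset\cP_W$ is an equality if $W$ is squarefree. The space $\cP_W$ is graded by the degree in $c$, which we call the \emph{$c$-degree}.

Let $\Lambda\subset A^2$ be a sublattice of finite index and $e=(M,M')$ an edge, with $M$ large. Then $Z=\Lambda\cap M$ is the space of sections of a bundle $\mathcal O(d)\oplus\mathcal O(d')$ on $\mathbb P^1$, with $d,d'$ large. Let $\Res$ be the resultant on $Z$. It is irreducible of degree $d+d'$ and vanishes exactly on the sections which have a zero. Let $\ell:Z\to M/M'\cong\F$ be the projection. Write $\Nm$ for the product of the $f$ conjugates, and put
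\[
\Theta=\Nm(\ell\cdot\Res)^{p-1},\qquad S(\Lambda,e)\Phi=\tr_Z(\Theta\Phi),\qquad S(e)=S(A^2,e).
\]
Scaling $\ell$ or $\Res$ by $\F^\times$ does not change $\Theta$. Therefore
\begin{equation}\label{transport}
\bigl(S(\delta A^2,e)\Phi\bigr)\delta=S(\delta^{-1}e)(\Phi\delta).
\end{equation}

\begin{prop}\label{cartier}
Let $\Phi\in\cP_W$, where $\deg W_i\equiv-1\bmod p$ for all $i$.
\begin{itemize}
\item[(a)] As $M$ grows, the polynomials $S(\Lambda,e)\Phi$ fit together to a function on $\Lambda\otimes C$. As a function of $e$ it is alternating and harmonic.
\item[(b)] $S(e)\Phi\in\cP_{\cC W}$.
\item[(c)] Let $P$ be irreducible. On $P\cA^2$ we have $\sum_\Lambda S(\Lambda,e)\Phi=S(e)\Phi$, the sum being over the $\Lambda$ with $A^2/\Lambda\cong A/P$.
\end{itemize}
\end{prop}

\begin{proof}
Consider the sections whose value at a given closed point lies in a given line. They are the sections of a smaller bundle. On them, $\Res$ is the resultant of the smaller bundle times the norm to $\F$ of that value, up to $\F^\times$. This follows by comparing zeros and degrees.

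(a) Let $Z'=\Lambda\cap M'$. By the remark just made, applied at $\infty$, $\Res$ restricts on $Z'$ to the product $\ell'\cdot\Res'$ attached to $(M',T^{-1}M)$. Also $\tr_Z(\Nm(\ell)^{p-1}\Psi)$ restricts to $-\tr_{Z'}(\Psi|_{Z'})$. So the polynomial for $(M,M')$ restricts to minus the polynomial for $(M',T^{-1}M)$. This gives the compatibility and the change of sign. Harmonicity holds because $\sum\Nm(\ell)^{p-1}=0$, summed over the $q+1$ choices of $M'$. Indeed this is minus the sum over $\F^2$ of a polynomial of degree $f(p-1)$.

(b) By \eqref{transport} we may assume that $Z$ is given by $\deg a\le d$ and $\deg c\le d'$, with $d'\ge d-1$. In each component write
\[
a=a_0\prod_{j=1}^d(x-y_j),\qquad \frac ca=\zeta_0+\sum_{j=1}^d\frac{\eta_j}{x-y_j},
\]
with $\zeta_0$ a polynomial. This gives generically \'etale coordinates defined over $\F_p$. If $\Delta$ is the Vandermonde determinant of the $y_j$, the Jacobian is $\pm a_0^{d+d'+1}\Delta^2$, while $\Res=\pm a_0^{d+d'}\Delta^2\prod\eta_j$. The Cartier operator commutes with \'etale maps, so
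\begin{equation}\label{coord}
S(e)\Phi=\omega^{-1}\tr'(\omega\Phi),\qquad\omega=\Nm\Bigl(\frac{a_0}{\ell\,\eta_1\cdots\eta_d}\Bigr),
\end{equation}
where $\tr'$ is given by the same rule in the new coordinates.

Set $\eta_1=0$ in every component. Then $\sigma=(x-y_1)\sigma_1$, the other coordinates are those of $\sigma_1$, the form $\ell$ does not involve $y_1$, and $\Phi(\sigma)=(-1)^{\deg W}W(y_1)\Phi(\sigma_1)$. Here $W(y_1)$ is a product over the components. In \eqref{coord} this factor becomes $(\cC W)(y_1)$, and $(-1)^{\deg W}=(-1)^{\deg\cC W}$. This proves the required rule for $\kappa=x-y_1$. It holds for constant $\kappa$ by homogeneity, and hence for all $\kappa$ by Zariski density.

(c) Write $A^2\cap M=Z_0\oplus Z_1$, with $Z_0=PA^2\cap M$ and $Z_1\cong(A/P)^2$. The pairs $(a(z),c(z))$, for the roots $z$ of $P$, are coordinates on $Z_1\otimes C$. Let $J=\tr_{Z_0}(\Theta\Phi)$, and let $J_0$ be the part of $J$ of degree $2p-2$ in each of these pairs. If $\Lambda/PA^2$ is spanned by $v$, the opening remark gives
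\begin{equation}\label{J0}
S(\Lambda,e)\Phi=-J_0(v)\quad\text{on }Z_0\otimes C.
\end{equation}
The number of generators of a line is $-1$ modulo $p$. So the sum over $\Lambda$ is $\sum_{v\in Z_1}J_0(v)$, which is $\tr_{Z_1}J_0$ by \eqref{sum}. This is the restriction of $\tr_{Z_1}J=S(e)\Phi$ to $Z_0\otimes C$.
\end{proof}

\section{Construction of Eigenforms}

We call monic elements $(F,Q,h)$ a \emph{Bethe triple} if
\begin{equation}\label{bethe}
\cC(Fh/Q^2)=h
\end{equation}
and the following conditions hold:
\begin{itemize}
\item[(i)] $\deg(F_ih_i)-2\deg Q_i\equiv-1\bmod p$ for all $i$;
\item[(ii)] $h$ is squarefree, $Q$ is prime to $F$, and the roots of $Qh$ have $0<|t|<1$;
\item[(iii)] $\ord_wQ=1+\ord_wh<p$ at each root $w$ of $Q$.
\end{itemize}

Fix such a triple. Let $D$ be the product of the distinct factors $x-w$ of $Q$, and put $E=D^{(p)}$ and $W=FhD^{2p}/Q^2$. Then $\cC W=hE^2$, so $S(e)$ maps $\cP_W$ to $\cP_{hE^2}$. We need a map out of the second space and a map into the first.

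Let $\Omega\in\cP_{hE^2}$. The expansion of $\Omega(E\sigma+\sigma_1)$ in $\sigma_1$ begins in degree $\deg E$, with a term multilinear in the values $\sigma_1(w)$ at the roots of $E$. This term vanishes if $\sigma_1(w)$ is proportional to $\sigma(w)$ for one $w$. Indeed, $w$ is a multiple root of $hE^2$, so for any $\sigma_2$
\[
\Omega\Bigl((x-w+\epsilon)\bigl(\tfrac{E}{x-w}\sigma+\epsilon\sigma_2\bigr)\Bigr)=O(\epsilon^{\deg E+1}).
\]
The term therefore has the form $\lambda_E(\det(\sigma,\sigma_1))\,\partial\Omega(\sigma)$. This defines a map $\partial:\cP_{hE^2}\to\cP_h$, for any monic $h$. It lowers the $c$-degree by $\deg E$, and
\begin{gather}
\partial(\Omega\delta)=\lambda_E(\det\delta)\,(\partial\Omega)\delta,\label{deq}\\
\Omega(Ea,c)=\lambda_E(ac)\,\partial\Omega(a,0)\quad\text{if $\Omega$ has $c$-degree $\deg E$}.\label{low}
\end{gather}

Call an element of $\cP_W$ \emph{negligible} if it is a sum of terms $a(w)^p\Phi$ and $c(w)^p\Phi$, with $w$ a root of $Q$ and $\Phi\in\cP_{W/(x-w)^p}$. Such elements are killed by $\partial S(e)$. For instance, $S(e)(a(w)^p\Phi)=a(w^p)S(e)\Phi$ by \eqref{proj}. Here $S(e)\Phi$ lies in $\cP_{hE^2/(x-w^p)}$, so its expansion already begins in degree at least $\deg E$.

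Next define $\iota:V_h\to V_{W/F}$ one point at a time. At a simple root of $Q$ it is multiplication by $(ac)^{p-1}$. At a double root it sends $a$ to $a^{p-1}c^{p-2}$ and $c$ to $-a^{p-2}c^{p-1}$. Elsewhere it is the identity. The top degree of $C[a,c]/(a^p,c^p)$ is the representation $\det^{p-1}$, and multiplication pairs the degrees $1$ and $2p-3$ perfectly into it. Hence, for $\phi\in V_F$, $\Psi\in V_h$ and $\det\delta=P\ne0$,
\begin{equation}\label{ieq}
(\phi\,\iota\Psi)\delta\equiv\lambda_E(P)\lambda_Q(P)^{-1}(\phi\delta)\,\iota(\Psi\delta)
\end{equation}
modulo negligible elements. Since $\cP_h=V_h$, we may define
\[
\bc(e)(\phi)=\Tr\bigl(\Psi\mapsto\partial S(e)(\phi\,\iota\Psi)\ \big|\ V_h\bigr).
\]

\begin{thm}\label{vector}
The cocycle $\bc$ is a nonzero element of $H(\SL_2(A),V_F)$. It satisfies $T_P\bc=\lambda_Q(P)\bc$ for every $P$ which is irreducible or a unit, including $P=T$.
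\end{thm}

\begin{proof}
It is a harmonic cocycle by Proposition \ref{cartier}(a). Let $\det\delta=P\ne0$. By (ii), $\lambda_{hE^2}(P)\ne0$. So $\delta$ acts invertibly on $\cP_{hE^2}$, and elements of this space are determined by their values on $P\cA^2$. Using \eqref{transport} we regard $S(\delta A^2,e)$ as a map to $\cP_{hE^2}$. Then \eqref{deq} and \eqref{ieq} give
\begin{equation}\label{key}
\Tr\bigl(\Psi\mapsto\partial S(\delta A^2,e)(\phi\,\iota\Psi)\bigr)=\lambda_Q(P)^{-1}(\delta\bc)(e)(\phi).
\end{equation}
For $\delta\in\GL_2(A)$ this gives the invariance and the eigenvalues at units. For irreducible $P$, sum over $\delta$ and apply Proposition \ref{cartier}(c).

It remains to show that $\bc\ne0$. We shall find a nonzero linear combination of the values \eqref{key} at an auxiliary prime $N$ with $\deg N\ge2\deg Q$. Let $e$ be the edge for which $d'=d-1$ and $\ell=a_0$.

\emph{Step 1.} Let $I$ be a set of roots of $N$, with $\deg Q_i$ of them in component $i$. Let $\Xi$ be the coefficient of $\prod_w\eta_w^{\ord_wQ}$ in $\prod_{z\in I}\sum_w\eta_w/(z-w)$, where $w$ runs over the roots of $D$ in the component of $z$. The functions $1/(z-w)$ are linearly independent, so $\Xi$ is a nonzero function of the variables $z$. After clearing denominators and multiplying by the Vandermonde determinant in each component, it has degree less than $\deg N$ in each variable. We may therefore choose $I$ with $\Xi\ne0$.

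Put $\phi=\lambda_F(a)$, $\Psi_0=\lambda_h(a)$, $\zeta=c/a$ and $\widetilde W=W\prod_I(x-z)^p$. Consider
\[
\widetilde\Phi=\phi\,\iota\Psi_0\prod_Ia(z)^{p-1}c(z)
=\lambda_{\widetilde W}(a)\prod_{D(w)=0}\zeta(w)^{p-\ord_wQ}\prod_I\zeta(z).
\]
By \eqref{coord}, $\widetilde\Omega=S(e)\widetilde\Phi$ has $c$-degree $\deg E$. So by \eqref{low}
\begin{equation}\label{tilde}
\widetilde\Omega(Ea,c)=\gamma\,\lambda_E(ac)\lambda_h(a)\prod_Ia(z^p)
\end{equation}
for a constant $\gamma$. To find it, attach a pair of coordinates $(y_w,\eta_w)$ to each root $w$ of $D$. By \eqref{coord} we must take the coefficient of $\prod\eta_w^p(y_w-w)^{p-1}$ in $\widetilde\Phi$, the other $\eta_j$ being zero. Now $\widetilde W$ vanishes to order exactly $2p-1-\ord_wQ$ at $w$. Hence every factor $\zeta(w)$ has to contribute its term $\eta_w/(w-y_w)$, and the factors $\zeta(z)$ contribute $\Xi$. Thus $\gamma\ne0$.

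\emph{Step 2.} For $b\in A/N$ let $\Lambda_b$ be the lattice $c\equiv ba\bmod N$. For $\Psi\in V_h$ put
\[
\Omega_\Psi=\sum_b\Bigl(\prod_Ib(z)\Bigr)S(\Lambda_b,e)(\phi\,\iota\Psi).
\]
By \eqref{key} it suffices to show that $\Psi\mapsto\partial\Omega_\Psi$ has nonzero trace. Let $\Psi$ be a monomial of $c$-degree $l$. Its diagonal entry depends only on the part $\Omega^*_\Psi$ of $\Omega_\Psi$ of $c$-degree $l+\deg E$.

Use \eqref{J0} with $P=N$ and $v=(1,b)$, taking for $Z_1$ the pairs of degree less than $\deg N$. Put $n=\dim_{\F_p}A/N$. The $c$-degree of $\phi\,\iota\Psi$ is $l+p\deg E-\deg Q$, and that of $\Theta$ is $p-1$ times the number of variables in $c$. So the part of $J_0(1,b)$ which contributes to $\Omega^*_\Psi$ is homogeneous of degree $(p-1)(n-l)-\deg Q$ in the $b(z)$. As $|I|=\deg Q$, formula \eqref{sum} gives $\Omega^*_\Psi=0$ for $l>0$.

For $\Psi=\Psi_0$ it shows that $\Omega^*_\Psi$, on $Z_0\otimes C$, is the coefficient in $J$ of
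\[
\prod_{z\in I}a(z)^pc(z)^{p-2}\prod_{z\notin I}\bigl(a(z)c(z)\bigr)^{p-1}.
\]
This is also the coefficient of $\prod_Ia(z^p)$ in $\widetilde\Omega$, viewed as a polynomial on $Z_1\otimes C$. To extract it, put $c=N$ in \eqref{tilde}, divide by $\prod_I(Ea)(z^p)$, and then put $a=N$. We obtain $\Omega^*_{\Psi_0}(EN,N)\ne0$. By \eqref{low} the diagonal entry at $\Psi_0$ is nonzero, and so is the trace.
\end{proof}

\section{Solutions of the Bethe Equation}

In this section $p$ is odd. We first describe the objects that index the solutions.

Let $0\le\mu,\nu<p$. A \emph{move of size $\nu$} changes the value $\mu$ to $\mu'=\alpha+\nu-2j$, where $j\ge0$ and $\mu'\ge0$. It is of one of four kinds:
\begin{itemize}
\item a \emph{start}: $\mu=0$ and $\alpha=0$;
\item a \emph{carry}: $\mu>0$ and $\alpha=\mu-p$;
\item a \emph{reflection}: $\mu>0$ and $\alpha=-\mu$, together with a choice of sign;
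\item a \emph{passage}: $\mu>0$ and $\alpha=\mu$, with $\mu+\nu-p<j<\mu$ and $j\le\nu$.
\end{itemize}
Moves of the first three kinds are called \emph{contacts}. We always have $\mu'<p$. A passage has $\mu'>0$, and a carry has $\mu'<\nu$.

A \emph{path} for $m=\sum m_lp^l$ acts on $f$ values $\mu_i$, all initially zero, in stages $l=0,1,2,\dots$. Stage $l$ concerns the component $i\equiv l\bmod f$. If stage $l-1$ contained a carry, stage $l$ begins with an \emph{induced move} of size $1$. Then comes a \emph{digit move} of size $m_l$. An induced move can be a carry only from $p-1$ to $0$. So a stage has at most one carry, and eventually all moves have size zero. The final values are the digits of an integer $\mu(\pi)<q$, the \emph{end} of the path $\pi$.

\begin{lem}\label{count}
We have $\sum_\pi2^{r(\mu(\pi))}=\dim L(m)$.
\end{lem}

\begin{proof}
Give the value $0$ weight $1$ and the other values weight $2$, and count a carry twice. For fixed $\alpha\le0$ the weights of the $\mu'$ add up to $\max(0,\alpha+\nu+1)$. If $\mu>0$, the number of passages is
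\[
\nu+1-\max(0,\nu-\mu+1)-\max(0,\mu+\nu-p+1).
\]
So a move of size $\nu$ multiplies the total weight by $\nu+1$. The factor $2$ of an induced move was already counted at its carry. The total is therefore $\prod(m_l+1)$.
\end{proof}

We give each move $s$ a \emph{height} $\rho_s$, which will be the valuation of the roots belonging to it. The digit move of stage $l$ has height $p^l$. In each component, regard the value as a step function of the height. For a carry or reflection $s$, let $s^-$ be the previous contact in its component, and let $\Sigma_s$ be the integral of the step function from $s^-$ to $s$. The move $s^+$ induced by a carry $s$ has height
\[
\rho_{s^+}=p\rho_s-\Sigma_s.
\]

An induced move of stage $l$ has height strictly between $p^{l-f}$ and $p^l$, so that heights increase in each component. Indeed, inductively $0<\Sigma_s<(p-1)\rho_s$, whence $\rho_s<\rho_{s^+}<p\rho_s$. The chain of carries which leads to the move begins with a digit move at some stage $l'$. That move leaves a value less than $p-1$, which stops the chain when it returns to the same component. So $l'\ge l-f$.

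For a reflection $s$ of stage $l$, consider the height which cuts the integral $\Sigma_s$ in half. It exceeds $p^{l-f}$. This is clear unless the digit move of stage $l-f$ is a passage. In that case it is not a carry, so $\rho_s\ge p^{l-f+1}$ by the last paragraph. Then the part of the integral above $p^{l-f}$ is at least $(p-1)p^{l-f}$, and the part below is smaller.

If no move of the component has this halving height, insert there a passage of size $0$. The passage at this height is called the \emph{turn} of $s$. It is not a digit move, so its size is at most $1$. At most one move lies between the turn and $s$. It is an induced passage, and we call it \emph{late}.

Attach to each move the data $(\alpha_s,\nu_s,j_s)=(\alpha,\nu,j)$, with two exceptions. For a turn take $(\mu,\nu,\mu+\nu-j)$, and for a late move take $(-\mu,1,1-j)$. In both cases $\alpha_s+\nu_s-2j_s=-\mu'$. The local problem at $s$ is the congruence
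\begin{equation}\label{local}
v^{\alpha_s-1}(1-v)^{\nu_s}\equiv R'Y-RY'\pmod{Y^2}
\end{equation}
for polynomials $Y,R$ in $v$ with $Y(0)=1$, $\deg Y=j_s$ and $\deg R<j_s$.

\begin{lem}\label{hyper}
Consider \eqref{local} over a field of characteristic $p$.
\begin{itemize}
\item[(a)] If $s$ is not a turn, there is a solution with $Y(1)\ne0$ and no nontrivial first-order deformation.
\item[(b)] If $s$ is a contact, the expansion of $v^{\alpha_s}(1-v)^{\nu_s}/Y^2$ at $v=0$ has nonzero constant term.
\item[(c)] If $s$ is a turn, the solutions and their first-order deformations are parametrized by the leading coefficient of $Y$, an arbitrary unit. Both sides of \eqref{local} have degree less than $2j_s-1$.
\end{itemize}
\end{lem}

\begin{proof}
Drop the index $s$, and put $j'=\alpha+\nu-j$ and $\omega=v^{\alpha-1}(1-v)^\nu$. Since $j<p$, the polynomial $Y$ determines $R$. Differentiating \eqref{local} gives $\omega Y''\equiv\omega'Y'\bmod Y$. If $Y(1)$ is a unit or $\nu\le1$, a comparison of degrees yields
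\begin{equation}\label{ode}
v(1-v)\bigl(Y''-Y'\omega'/\omega\bigr)=jj'Y.
\end{equation}
For the coefficients $y_l$ of $Y$ this says
\begin{equation}\label{rec}
(l+1)(l+1-\alpha)y_{l+1}=(l-j)(l-j')y_l.
\end{equation}
All of this is also valid over the dual numbers.

(a) By the inequalities defining the moves, none of the four factors in \eqref{rec} is divisible by $p$ for $0\le l<j$. So \eqref{ode} has a unique solution $Y$ of degree $j$ with $Y(0)=1$. The Chu--Vandermonde formula gives
\[
Y(1)=\prod_{l=1}^j\frac{\nu-j+l}{l-\alpha}\ne0.
\]
By \eqref{ode}, a multiple root of $Y$ would have multiplicity at least $p$, so the roots are simple. Then \eqref{ode} says that $\omega\,dv/Y^2$ has no residue at them, which gives $R$.

(b) This is clear for $\alpha=0$. Let $-p<\alpha<0$ and suppose the term vanishes. Then $\omega\,dv/Y^2$ has no residues, and its poles have order at most $p$, so it is exact. Multiplying a primitive by $Y$ gives a Laurent polynomial solving \eqref{ode}, with lowest term $v^\alpha$. For $\alpha\le l<0$ we have $0<j-l\le j'-l<p$. So $y_l\ne0$ throughout this range, and \eqref{rec} fails at $l=-1$.

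(c) Here $j'<\mu\le j<p$. By \eqref{rec}, $Y=Y_1+yY_2$, where $Y_1=1+\cdots$ has degree $j'$ and $Y_2=v^\mu+\cdots$ has degree $j$. According to the passage, $(Y_1,Y_2)$ is
\[
(1,\,v^\mu),\qquad\bigl(1,\,v^\mu-\tfrac{\mu}{\mu+1}v^{\mu+1}\bigr)\qquad\text{or}\qquad\bigl(1-\tfrac{\mu}{\mu-1}v,\,v^\mu\bigr).
\]
In each case $Y_1Y_2'-Y_1'Y_2=\mu\omega$, so $R=-Y_1/(\mu y)$ is a solution. Finally $\deg\omega=2j-1-\mu'$.
\end{proof}

\begin{thm}\label{solve}
For each path $\pi$ for $m$ there is a Bethe triple $(x^{q-1-\mu(\pi)}F_m,Q_\pi,h_\pi)$, with the following properties.
\begin{itemize}
\item[(a)] $Q_\pi$ vanishes at no point $\tau^{p^l}$, $l\ge0$.
\item[(b)] Different paths for $m$ have different $Q_\pi$.
\item[(c)] Let $m'$ arise from $m$ by adding digits at stages that tend to infinity, and let $\pi'$ be a path for $m'$ which continues $\pi$. Then the new roots of $Q_{\pi'}$ tend to $0$, and the others tend to the roots of $Q_\pi$.
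\end{itemize}
\end{thm}

\begin{proof}
\emph{The unknowns.} For each move, including the inserted ones, take polynomials $Y_s,R_s$ as in \eqref{local}. They are to have integral coefficients, and the leading coefficient of $Y_s$ is to be a unit. Put $t_s=\xi_sT^{\rho_s}$, where $\xi_s$ is an unknown unit for an induced move and is $1$ otherwise. Let
\[
g_i(u)=\prod_{s\text{ in component }i}\frac{(1-t_su)^{\nu_s}}{Y_s(t_su)^2}.
\]
Let $d_s$ be the number of carries in the component up to and including $s$. In the variable $v=t_su$,
\[
g_i=\gamma_s\,u^{pd_s}\,\frac{v^{\alpha_s}(1-v)^{\nu_s}}{Y_s(v)^2}\,U_s(v).
\]
Here $U_s$ is the product of the later factors and of the earlier ones divided by their leading terms. It is congruent to $1$ modulo the maximal ideal on $|v|=1$. The constant $\gamma_s$ is, up to sign, a monomial in $t_s$ and in the $t$'s and leading coefficients of the earlier moves.

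After a contact with $d$ carries so far, $|u^{-pd}g_i|$ grows with exponent equal to the current value. From a turn to its reflection the exponent is minus that value. Hence $\val\gamma_s$ does not change from one contact to the next, except that for a carry
\begin{equation}\label{val}
\val(\gamma_s/\gamma_{s^-})=p\rho_s-\Sigma_s=\rho_{s^+}.
\end{equation}
For a contact $s$, let $b_s$ be the coefficient of $u^{pd_s}$ in the Laurent expansion of $g_i$ just inside the circle $|v|=1$. Then $b_s/\gamma_s$ is an integral analytic function of the unknowns. It reduces to the constant term of Lemma \ref{hyper}(b). Put $H_i(u)=1+\sum b_su^{d_s}$, summed over the carries in component $i$.

\emph{The equations.} We impose:
\begin{itemize}
\item[(E1)] $v^{\alpha_s-1}(1-v)^{\nu_s}U_s\equiv R_s'Y_s-R_sY_s'\bmod Y_s^2$ for each move, omitting at a turn the equation for the coefficient of $v^{2j_s-1}$ in the remainder;
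\item[(E2)] $b_s=b_{s^-}$ for each reflection;
\item[(E3)] $H_i(1/t_{s^+})=0$ for each carry.
\end{itemize}
There are as many equations as unknowns. Scale them to be integral and reduce modulo the maximal ideal. Then (E1) becomes \eqref{local}. By Lemma \ref{hyper}, only the $\xi_s$ and the leading coefficients at the turns remain to be found, and we find them in the order of the path.

At a reflection, $\gamma_s/\gamma_{s^-}$ is $y^{-2}$ times a known unit, where $y$ is the leading coefficient at the turn. So (E2) prescribes $y^2\ne0$, and we let the sign of the reflection select the square root. At a carry, \eqref{val} shows that $H_i(1/t_{s^+})$ has exactly two dominant terms, those of degrees $d_s-1$ and $d_s$. So (E3) prescribes $\xi_{s^+}\ne0$. Since $p$ is odd, the resulting solution has no first-order deformation. By Hensel's lemma it lifts uniquely to $C$.

\emph{The triple.} By (E1), the form $u^{-pd}g_i\,du/u$ is, for every $d$, exact up to a regular form near the roots of each $Y_s(t_su)$, except perhaps at the turns. For a reflection, $b_s-b_{s^-}$ is therefore the sum of the residues of $u^{-pd_s}g_i\,du/u$ at the roots belonging to its turn. This sum is a nonzero multiple of the omitted coefficient. So (E1) holds in full.

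It follows that the Cartier operator takes $g_i\,du/u$ to a form with poles only at $0$ and $\infty$, and that the coefficient of $u^{pd}$ in $g_i$ is the same on every annulus. If component $i$ has $d_i$ carries, then
\begin{equation}\label{degree}
\deg g_i=pd_i+\mu(\pi)_i.
\end{equation}
So the image of $g_i\,du/u$ is $H_i\,du/u$, and $H_i=\prod(1-t_{s^+}u)$ by (E3). Put
\[
Q_i=\prod_sx^{j_s}Y_s(t_s/x),\qquad h_i=\prod_{s\text{ induced}}(x-t_s),
\]
with $s$ in component $i$. Substituting $u=1/x$ gives \eqref{bethe} and (i).

At a digit move $Y_s(1)$ is a unit, which gives (a) and (ii). At any other move, the left side of (E1) has at most a simple zero on $|v|=1$, and only at $v=1$. The right side vanishes to order at least $n-1$ at an $n$-fold root of $Y_s$. It never has a simple zero at a simple root. This gives (iii).

\emph{Proof of} (b). Suppose two paths have the same $Q$, and let $s$ be the first move at which they differ. The exponents of growth of $|g_i|$ just before and just after the height $\rho_s$ are then the same for both. Subtract from them $p$ times the number of earlier carries in the component. The resulting pair is $(0,\mu')$ for a start, $(\mu,p+\mu')$ for a carry and $(-\mu,\mu')$ for a reflection. For a passage it is $(\mu,\pm\mu')$ or $(-\mu,-\mu')$, with $0<\mu'<p$. So the two moves can differ only in the sign of a reflection. But then the leading coefficients at the turn have opposite reductions, a contradiction.

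\emph{Proof of} (c). The heights of the new moves and of their turns tend to infinity. So the old unknowns satisfy the old equations up to an error tending to zero. By Hensel's lemma they tend to the old solution.
\end{proof}

\section{Cusp Forms for $\Gamma_1(T)$}

When $p=2$, call $m$ \emph{sparse} if the positions of its nonzero binary digits are distinct modulo $f$. In that case we declare that $m$ has a single path $\pi$, whose end $\mu$ has digits $\mu_i=\deg F_{m,i}$, and we put $Q_\pi=h_\pi=1$. Each component of $x^{q-1-\mu}F_m$ has degree one, so this is a Bethe triple. Lemma \ref{count} remains true.

\begin{prop}\label{decomp}
Let $p$ be odd or $m$ sparse. Then $\Pi(L(m))=\bigoplus_\pi\Pi_\pi$, where $\Pi_\pi$ is the generalized eigenspace for the eigenvalues $\lambda_{Q_\pi}(P)$. Moreover
\[
\Pi_\pi\otimes\lambda_{Q_\pi}\circ\det\cong R(\mu(\pi)),
\]
and the Hecke operators act by scalars on the $\Gamma_1(T)$-invariants of $\Pi_\pi$.
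\end{prop}

\begin{proof}
The systems of eigenvalues are distinct by Theorem \ref{solve}(b) and Lemma \ref{indep}(a). Each $\Pi_\pi$ is a direct summand of $\Pi(L(m))$, hence injective. Write $\mu=\mu(\pi)$. By Theorem \ref{vector} and \eqref{Hom}, the twist of $\Pi_\pi$ contains $\bar L(q-1-\mu)$.

If $\mu=q-1$, it also contains $\St$. To see this, let $\bc$ be the cocycle of Theorem \ref{vector}. The oldform $\bc_1=\diag(1,T)\bc$ lies in $\Pi_\pi$, and the Borel subgroup acts on $\bc_1$ and on $\bc$ by the same character. The standard apartment is a fundamental domain for $\Gamma_1(T)$. On it $\bc$ has finite nonempty support, symmetric about the standard vertex. The support of $\bc_1$ is a nontrivial translate of this set, so it is not symmetric. Thus $\SL_2(\F)$ does not fix $\bc_1$, and Proposition \ref{rep}(c) applies.

In all cases the twist of $\Pi_\pi$ contains $R(\mu)$. By Lemma \ref{count} and \eqref{St}, the dimensions of these submodules add up to $\dim\Pi(L(m))$. This proves the first two assertions.

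So $\Pi_\pi$ is the injective hull of a simple module, or the sum of such a hull and a twist of $\St$. In the second case there are no maps between the summands, so the Hecke operators preserve both. In the injective hull of a simple module, each character of the Borel subgroup has at most one eigenvector up to scalars, by Frobenius reciprocity and Proposition \ref{rep}(c). These eigenvectors span the $\Gamma_1(T)$-invariants, and the Hecke operators preserve their lines.
\end{proof}

The factor $L(m)\otimes\det^s$ of $\Sym^{k-2}$ contributes the eigenvalues $P^s\lambda_{Q_\pi}(P)=\lambda_{F_sQ_\pi}(P)$. By Lemma \ref{indep}(a) and Theorem \ref{solve}(a), they determine both $s$ and $Q_\pi$. So different composition factors have no system of eigenvalues in common, and the filtration of the cusp forms splits. Since $\Pi_\pi$ is free over the unipotent subgroup of order $q$, we obtain

\begin{thm}\label{eigen}
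Let $k\ge2$. Suppose that $q$ is odd, or that all $m\in\cF(k-2)$ are sparse. Then $S_k(\Gamma_1(T))$ has a basis of eigenforms for all $T_P$. The systems of eigenvalues are
\[
P\longmapsto P^{(k-2-m)/2}\,\lambda_{Q_\pi}(P),
\]
for $m\in\cF(k-2)$ and $\pi$ a path for $m$. They are distinct, and their eigenspaces have dimension $2^{r(\mu(\pi))}$. The systems on $S_k(\Gamma(T))$ are the same, with multiplicities $q$ times as large.
\end{thm}

We now treat the remaining cases, in which $q$ is even.

\begin{prop}\label{two}
Let $p=2$ and suppose $m$ is not sparse. Then no $T_P$ is diagonalizable on $H(\Gamma_1(T),L(m))$.
\end{prop}

\begin{proof}
Let $\mu_i\in\{0,1\}$ be the parity of $\deg F_{m,i}$, and put $F=x^{q-1-\mu}F_m$. Each $F_i$ has odd degree, and its derivative is a square $Q_i^2$. Then $\cC F=Q^{(p)}$. Let $\rho_1<\rho_2<\cdots$ be the valuations of the roots of $F_{m,i}$. By the Newton polygon, the roots of $Q_i$ have valuations $(\rho_1+\rho_2)/2$, $(\rho_3+\rho_4)/2$, and so on. Hence $(F,Q,1)$ is a Bethe triple. As $m$ is not sparse, $Q$ has a root $w$.

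Let $\bc$ be the cocycle of Theorem \ref{vector}. Define $\bc_1$ in the same way, but with the factor $(ac)(w)$ of $\iota$ replaced by the derivative $(ac)'(w)$. This also lies in $\cP_{(x-w)^2}$, since squares have derivative zero. Modulo $a(w)^2$ and $c(w)^2$, a matrix of determinant $P$ sends it to $P(w)(ac)'(w)+P'(w)(ac)(w)$. The proof of \eqref{key} now shows that $\bc_1\in H(\SL_2(A),V_F)$ and
\[
T_P\bc_1=\lambda_Q(P)\Bigl(\bc_1+\frac{P'(w)}{P(w)}\,\bc\Bigr).
\]
Here $\bc\ne0$, and $P'(w)\ne0$ because $P$ is separable and $w$ is transcendental. So $T_P$ has a nontrivial Jordan block. Finally, by \eqref{Hom}, evaluation at a nonzero vector of $\bar L(q-1-\mu)$ fixed by $\Gamma_1(T)$ embeds $H(\SL_2(A),V_F)$ in $H(\Gamma_1(T),L(m))$.
\end{proof}

\begin{lem}\label{digits}
Let $p=2$. All $m\in\cF(n)$ are sparse if and only if $n\le q$, or $n$ is even and $n\le2q$.
\end{lem}

\begin{proof}
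Every $m\le q$ and every even $m\le2q$ is sparse, which gives one direction. Let $n>q$ be odd. If its lowest $f$ digits are all $1$, then $n$ is not sparse. Otherwise apply the recursion of Proposition \ref{rep}(a) $f$ times. After the first zero digit, $l$ steps lead both to $\lfloor n/2^l\rfloor$ and to $\lfloor n/2^l\rfloor-1$. One of these is odd for $l=f$. So some $m\in\cF(n)$ has $m_0=m_f=1$. If $n>2q$ is even, then one of $n/2$ and $n/2-1$ is odd and exceeds $q$, and we use the recursion once more.
\end{proof}

An operator which is not diagonalizable on a subquotient is not diagonalizable. So Theorem \ref{eigen}, Proposition \ref{two} and Lemma \ref{digits} prove

\begin{thm}\label{main1}
Let $k\ge2$, and let $P$ be irreducible of any degree, with $P(0)=1$. Then $T_P$ is diagonalizable on $S_k(\Gamma_1(T))$ if and only if
\begin{itemize}
\item[$(1)$] $q$ is odd; or
\item[$(2)$] $k\le q+2$; or
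\item[$(3)$] $k$ is even and $k\le2q+2$.
\end{itemize}
\end{thm}

We turn to the conjecture of Li and Meemark. Let $k\le q$. Their basis $\bc_0,\dots,\bc_{k-2}$ of $S_k(\Gamma_1(T))$ consists of the cocycles whose values at the stable edge are dual to the monomials. They proved in \cite[\S7]{LM08} that $T_P\bc_j=\lambda_j(P)\bc_j$ when $\deg P=1$, where
\[
\lambda_j(1+\beta T)=\sum_l\binom jl\binom{k-2-j}{l}(-\beta T)^l.
\]
The following statement is their conjecture.

\begin{cor}\label{LMconj}
Let $2\le k\le q$. Let $P$ be irreducible of degree $d$, with $P(0)=1$, and let $\theta$ be a root of $P$. Then
\[
T_P\bc_j=\prod_{l=0}^{d-1}\lambda_j(1-\theta^{-q^l}T)\cdot\bc_j\qquad(0\le j\le k-2).
\]
\end{cor}

\begin{proof}
The diagonal torus of $G$ acts on the $\bc_j$ by distinct characters, so each $\bc_j$ is an eigenform. Its eigenvalues are given by Theorem \ref{eigen}. Since $m<q$, all moves of positive size are starts, and $\deg Q_{\pi,i}\le m_i/2$. For a point $w=(i,t)$ with $0\le i<f$ we have $P(w)=P(t^{1/p^i})^{p^i}$. Hence the eigenvalue is $\prod_sP(x_s)$, for at most $(k-2)/2$ elements $x_s\in C$ which do not depend on $P$.

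Thus $\prod_s(1+\beta x_s)=\lambda_j(1+\beta T)$ for all $\beta\in\F$. Both sides have degree less than $q$ in $\beta$, so they agree identically. Multiply these identities for $\beta=-\theta^{-q^l}$, $0\le l<d$.
\end{proof}

\section{Cusp Forms for $\Gamma(T)$}

For odd $q$, Proposition \ref{decomp} and Theorem \ref{eigen} describe the generalized eigenspaces of $S_k(\Gamma(T))$ as $G$-modules. We now find the nilpotent part of the Hecke action.

\begin{thm}\label{main2}
Let $q$ be odd and $k\ge2$. Let $m\in\cF(k-2)$, and let $\pi$ be a path for $m$ with end $\mu$. The corresponding generalized eigenspace of $S_k(\Gamma(T))$ is a twist of $R(\mu)$, and the image of the Hecke algebra in its endomorphisms is
\[
\bigotimes_{\mu_i\ne0}C[\varepsilon_i]/(\varepsilon_i^2).
\]
In particular this space has dimension $2^{r(\mu)}q$, and its common eigenforms make up a subspace of dimension $\prod_{i=0}^{f-1}(p+\mu_i)$.
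\end{thm}

\begin{proof}
We may work with $\Pi_\pi\subset\Pi(L(m))$. If $\mu=0$ it is simple, so assume $\mu\ne0$. Let $I=\{i:\mu_i\ne0\}$ and $r=|I|$. Put $\epsilon=1$ if $\mu=q-1$, and $\epsilon=0$ otherwise. We shall deform the coefficients so that the system of eigenvalues splits into $2^r$ systems, and show that these collide in a nonsemisimple way.

\emph{Step 1: the deformation.} For $t=(t_i)_{i\in I}$ put
\[
W_t=\prod_{i\in I}\bigl(x-(i,t_i)\bigr)^{\mu_i},\qquad V_t=L(m)\otimes V_{W_t}\otimes\St.
\]
The $G$-module $V_t$ does not depend on $t$. By Section 2, the spaces $H(\SL_2(A),V_t)$ are thus identified with one vector space, on which each $T_P$ depends polynomially on $t$.

Put $Q_0=x^\mu Q_\pi$ and $B=\bar L(\mu)\otimes\St$. At $t=0$, let $X_0$ be the generalized eigenspace for $\lambda_{Q_0}$ of the $T_P$ with $P(0)\ne0$, units included. By \eqref{Hom},
\[
X_0=\Hom_G(B,\Pi'),\qquad\Pi'=\Pi_\pi\otimes\lambda_{Q_0}\circ\det\cong R(\mu)\otimes{\det}^\mu.
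\]
For small $t$, the generalized eigenspaces with nearby eigenvalues add up to a space $X_t$ which varies continuously.

Take $t_i=T^{p^{l_i}}$, with $l_i\equiv i\bmod f$ large. Then $V_t=L(m')\otimes\St$, where $m'=m+\sum\mu_ip^{l_i}$. By Proposition \ref{decomp}, $H(\SL_2(A),V_t)$ has a basis of eigenforms indexed by the paths for $m'$ with end $\mu'=0$ or $q-1$. Suppose such a path has $j_i$ new roots and $d_i$ new carries in component $i$, and put $j=\sum_{0\le i<f}j_ip^i$. By Theorem \ref{solve}(c), its eigenform lies in $X_t$ exactly when the path continues $\pi$ and $j\equiv\mu\bmod q-1$. For such a path \eqref{degree} gives
\[
2\mu_i+d_{i-1}-2j_i=pd_i+\mu'_i,\qquad\text{so}\qquad 2\mu-2j=\mu'+(q-1)d_{f-1}.
\]
Hence either $j=\mu$, or else $j=0$ and $\epsilon=1$. The second case gives one path. In the first case $\mu'=0$ and $d_{f-1}=0$, and parity then forces $d_0=d_1=\dots=0$. So each of the $r$ new digit moves is a reflection to $0$, which gives $2^r$ paths. Therefore
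\[
\dim X_0=2^r+\epsilon.
\]

\emph{Step 2: the operator $T_T$ has rank at least $1+\epsilon$ on $X_0$.} Let $B_0\subset B$ be spanned by the elements $\ell^\mu\otimes\ell^{q-1}$, where $\ell$ runs through the $q+1$ nonzero linear forms on $\F^2$ up to scalars. The only relation among the $\ell^{q-1}$ is that their sum is zero. Since $\mu>0$, these elements are independent, and $B_0$ is an induced module. By Proposition \ref{rep}(c) it contains a copy of the socle of $\Pi'$. As $\Pi'$ is injective, restriction from $X_0$ to $\Hom_G(B_0,\Pi')$ has rank at least $1+\epsilon$.

It thus suffices to show that $T_T\bc=0$ forces $\bc$ to vanish on $L(m)\otimes B_0$. A matrix $\delta$ occurring in $T_T$ reduces modulo $T$ to a map $\sigma\mapsto\ell_\delta(\sigma)v_\delta$, and the lines $\F v_\delta$ are distinct. For $b\in B$ we have $b\delta=b(v_\delta)\,\ell_\delta^\mu\otimes\ell_\delta^{q-1}$. The element $b=a^\mu\otimes(a^{q-1}-c^{q-1})$ is nonzero on exactly one line. So $T_T\bc(e)(\phi\otimes b)$ has a single term. If it vanishes for all $e$ and $\phi$, then $\bc$ vanishes on one generator of $B_0$, and by equivariance on all of them.

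\emph{Step 3: a lower bound for the Hecke algebra.} By Lemma \ref{indep}(b), for $Q$ near $Q_0$ the product of the roots of $Q_i$ is a convergent power series in finitely many differences $\lambda_Q(P)-\lambda_{Q_0}(P)$ with $P(0)=1$. Substitute the operators $T_P-\lambda_{Q_0}(P)$ on $X_t$. At $t=0$ they are commuting nilpotent operators, so they are small for a suitable norm. We thus get operators $U_i(t)$, continuous in $t$ near $0$. The $U_i(0)$ lie in the image of the Hecke algebra, and they are nilpotent for $i\in I$.

On the $2^r$ eigenforms of Step 1, $\prod_iU_i(t)$ agrees with $T_T$, by Theorem \ref{vector}. So $\prod_iU_i(0)-T_T$ has rank at most $\epsilon$ on $X_0$. By Step 2,
\[
\prod_{i\in I}U_i(0)\ne0.
\]
If $r=1$, the Hecke algebra of $\Pi_\pi$ therefore has dimension at least $2$.

Let $r\ge2$ and $i\in I$, and let $l_i\to\infty$ with the other exponents fixed. By Theorem \ref{solve}(b) and (c), the $2^r$ systems converge in pairs to distinct systems. The extra system, if there is one, has a different limit. So at $t_i=0$ the generalized eigenspaces in $X_t$ have dimension at most $2$, and $U_i(t)$ is nilpotent on each. Hence $U_i(t)^2=0$ there, and by continuity $U_i(0)^2=0$. It follows that the $2^r$ squarefree monomials in the $U_i(0)$, $i\in I$, are independent. In all cases the Hecke algebra of $\Pi_\pi$ has dimension at least $2^r$.

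\emph{Step 4: conclusion.} The module $B$ is injective and contains the socle of $\Pi'$, so $\Pi'$ is a direct summand of $B$. Hence $\dim\End_G(\Pi')\le\dim X_0=2^r+\epsilon$. The quotient of $\End_G(\Pi')$ by its radical is $C^{1+\epsilon}$. So the endomorphisms with a single eigenvalue form an algebra of dimension at most $2^r$. It contains the Hecke algebra and the algebra generated by the $\varepsilon_i$, and both have dimension at least $2^r$. The two therefore coincide. The common eigenspace is the tensor product of the kernels of the $\varepsilon_i$ and of the $R_i$ with $\mu_i=0$. Its dimension is given by Proposition \ref{rep}(d).
\end{proof}

\begin{cor}\label{never}
For every $q$ and $k\ge2$, the space $S_k(\Gamma(T))$ has a basis of common eigenforms if and only if $k=2$.
\end{cor}

\begin{proof}
For $k=2$ the space is the simple module $\St$. Let $n=k-2>0$. If $q$ is odd, take the path for $n$ with no reflection and with $j=0$ at every move. Its last move of positive size is a start or a passage, so its end is not zero, and Theorem \ref{main2} applies.

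Let $q$ be even. By Proposition \ref{two} we may assume that $n$ is sparse. Then $1$ is the only eigenvalue on $\Pi(L(n))$, and it suffices to show that $T_{1+T}\ne1$ there. Let $2^l$ be the largest power of $2$ dividing $n$. Modulo $T^{2^{l+1}}$, a matrix congruent to $1$ modulo $T$ acts only on the first tensor factor of $L(n)$. So modulo this power, $T_{1+T}$ is a sum of copies of its matrix on $S_3(\Gamma(T))$, with entries raised to the power $2^l$. That matrix has a diagonal entry $1+T$, by the formula for the Hecke action in \cite[\S8]{LM08}.
\end{proof}

\section{Examples}

\noindent\textbf{(i)} Let $p\ge5$ and $k=3,4,5$. Each path has a single move of positive size, which is a start. The ends are $\mu=1$ for $k=3$, $\mu=2,0$ for $k=4$, and $\mu=3,1$ for $k=5$. By Theorem \ref{main2} the common eigenspaces in $S_k(\Gamma(T))$ have dimension $q+\mu q/p$. These are the dimensions computed for one operator of degree one in \cite[\S9]{LM08}.

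\medskip

\noindent\textbf{(ii)} Let $q=3$ and $k=7$. Then $\cF(5)=\{5\}$, and there are three paths, all with end $1$. One has $Q=1$. The other two have $h=1$ and $Q=x-w$, where $w^2+Tw+T^4=0$. So the eigenvalues of $T_P$ are $1$ and $P(T\pm T\sqrt{1-T^2})$. For $P=1+T$ they appear in \cite[\S7]{LM08}. In $S_7(\Gamma(T))$ each system has multiplicity $6$ and an eigenspace of dimension $4$.

\medskip

\noindent\textbf{(iii)} Let $q=3$ and $k=10$. Then $\cF(8)=\{8\}$, and there are seven paths, two with end $2$ and five with end $0$. Two of the latter consist of a start $0\to2$ at height $1$, a carry $2\to1$ at height $3$, and an induced reflection $1\to0$ at height $5$. The turn has height $4$. Here $\deg h=1$, and \eqref{bethe} at $x=0$ gives $Q=x\mp T^4$. The eigenvalues are $P(\pm T^4)$.

\medskip

\noindent\textbf{(iv)} Let $q=2$. By Theorem \ref{main1}, the $T_P$ are diagonalizable on $S_k(\Gamma_1(T))$ only for $k=2,3,4,6$. For $k=8$ we have $\cF(6)=\{6,4,0\}$. On $L(6)$, the eigenvalues of $T_{1+T}$ are the squares of those in weight $5$, which are $1$ and $1+T^{3/2}$ by \cite[\S7]{LM08}. So its eigenvalues on $S_8(\Gamma_1(T))$ are $1$, $1+T^3$, $1+T$ and $(1+T)^3$. Diagonalizability can thus fail when all eigenvalues are separable, which answers a question in \cite[\S7]{LM08}.

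\end{document}
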